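\documentclass[11pt,oneside,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14cm,totalheight=20.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Ht}{\hat{\mathbb H}^n_\tau}
\newcommand{\Hq}{\mathbb H^{n+1,n}}
\newcommand{\Cone}{\mathcal C}
\newcommand{\p}{\mathbf P}
\newcommand{\g}{\mathbf g}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\dd}{\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hess}{Hess}
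\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Div}{div}

\title[Maximal submanifolds and convex domains]{Maximal submanifolds of para-complex hyperbolic space and properly convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the asymptotic Plateau problem for spacelike $n$-submanifolds of the para-complex hyperbolic space $\Ht$, $n\ge2$. The possible boundaries are exactly the sets of supporting flags of properly convex domains $\Omega\subset\RP^n$. Each of them bounds a unique maximal submanifold, the one induced by the hyperbolic affine sphere over $\Omega$. Rungi proved existence and uniqueness for strictly convex domains within the class of Lagrangian submanifolds. Our uniqueness theorem assumes neither the Lagrangian condition, nor completeness, nor smoothness. We also classify the complete or proper spacelike $n$-submanifolds with parallel mean curvature. Finally, on a closed convex projective manifold of any dimension, we show that the affine sphere is the unique volume maximizer among equivariant spacelike immersions.
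\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\noindent The projective model of the \emph{para-complex hyperbolic space} is the set of transverse pairs of a line and a hyperplane of $\R^{n+1}$,
\[
\Ht=\{([v],[\varphi])\in\RP^n\times(\RP^n)^*\mid\varphi(v)\ne0\}.
\]
It carries a para-K\"ahler metric $\g$ of signature $(n,n)$, and its boundary at infinity is the flag variety $\mathcal F_{1,n}=\{\varphi(v)=0\}$. A hyperbolic affine sphere, paired with its conormal map, defines a spacelike Lagrangian submanifold of $\Ht$ which is \emph{maximal}, meaning that its mean curvature vanishes. Locally, all spacelike maximal Lagrangian submanifolds arise in this way (\cite{Vra,Fox09,Hil11,RT,DHK,Run}). By the work of Cheng and Yau (\cite{CY77,CY86}), every properly convex domain $\Omega\subset\RP^n$ therefore determines such a submanifold, which we denote by $\Sigma_\Omega$.

Rungi used this correspondence to study a Plateau problem. He proved that, when $\Omega$ is strictly convex, $\Sigma_\Omega$ is the only spacelike, maximal and \emph{Lagrangian} $n$-submanifold with its boundary at infinity (\cite[Theorem E]{Run}). The Lagrangian condition is what turns a competitor into an affine sphere, and locally it does not follow from maximality. In this paper we remove both hypotheses, determine all possible boundaries, and extend uniqueness to weak solutions. We then apply the method to parallel mean curvature and to a question of Fox on volume maximization.

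\subsection{The Plateau problem}
For $Z\subset\Ht$, let $\partial_\infty Z$ be the intersection of $\mathcal F_{1,n}$ with the closure of $Z$ in $\RP^n\times(\RP^n)^*$. For a properly convex domain $\Omega$ with dual $\Omega^*$, we define the set of \emph{supporting flags}
\[
\Lambda_\Omega:=\{([v],[\varphi])\in\partial\Omega\times\partial\Omega^*\mid\varphi(v)=0\}
=\big(\overline\Omega\times\overline{\Omega^*}\big)\cap\mathcal F_{1,n}.
\]
No regularity of $\partial\Omega$ is required. When supporting hyperplanes are unique, this is the set denoted by $\overline\Lambda_\Omega$ in \cite{Run}.

\begin{mainthm}[Proposition \ref{prop:boundary} and Corollary \ref{cor:classification}]\label{A}
Let $n\ge2$. The boundaries at infinity of the connected, properly immersed, spacelike $n$-submanifolds of $\Ht$ are exactly the sets $\Lambda_\Omega$ with $\Omega$ properly convex. For a spacelike maximal immersion $\sigma:M\to\Ht$ of a connected $n$-manifold, the following are equivalent:
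\begin{itemize}
\item[(i)] the induced metric is complete;
\item[(ii)] $\sigma$ is proper;
\item[(iii)] $\sigma$ is an embedding onto $\Sigma_\Omega$ for some properly convex domain $\Omega$.
\end{itemize}
Moreover $\partial_\infty\Sigma_\Omega=\Lambda_\Omega$, and this set determines $\Omega$.
\end{mainthm}

\noindent Thus every possible boundary is filled by exactly one maximal submanifold, and this submanifold is automatically Lagrangian. Existence comes from the Cheng--Yau theorem, as in \cite{Run}. Our contributions are the description of the boundaries and the uniqueness, which holds in much larger classes. These are defined in Section \ref{sec:weak}.

\begin{mainthm}[Lemma \ref{lem:weak} and Theorem \ref{thm:unique}]\label{B}
Let $n\ge2$ and let $Z\subset\Ht$ be a non-empty closed set of one of the following kinds:
\begin{itemize}
\item[(i)] the image of a proper spacelike maximal immersion of an $n$-manifold, possibly disconnected;
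\item[(ii)] the support of a stationary, locally uniformly spacelike $n$-varifold;
\item[(iii)] a weakly spacelike Lipschitz $n$-submanifold which locally maximizes volume.
\end{itemize}
If $\partial_\infty Z\subset\Lambda_\Omega$, then $Z=\Sigma_\Omega$. In case {\rm(iii)}, if $Z$ is connected and has non-zero volume, then $Z$ is one of the $\Sigma_\Omega$ without any assumption at infinity.
\end{mainthm}

\noindent The last assertion is also a regularity theorem, since the metric of $Z$ may a priori degenerate. For the Dirichlet problem in flat space, see \cite{BS} in codimension one and \cite{Li} in higher codimension.

In brief, the Cheng--Yau potentials of the cone over $\Omega$ and of its dual add up to a function $w\ge0$ on $\Omega\times\Omega^*$ that vanishes exactly on $\Sigma_\Omega$. On \emph{every} spacelike $n$-plane $\Pi$ it satisfies
\[
\tr_\Pi\Hess w\ \ge\ 2n\big(e^{(n+1)w/n}-1\big),
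\]
so $w$ cannot have a positive maximum on a solution. This argument, and the enlargement of the domain that we use to produce a maximum, are modeled on the Schwarz lemma of Ahlfors and Yau (\cite{Ahl,Yau}, see \cite{Fox15} for Hessian metrics). The treatment of closed sets by test functions is adapted from White (\cite{Whi10,Whi16}).

The closest result in constant curvature is the solution of the Plateau problem for complete $p$-submanifolds of $\mathbb H^{p,q}$ by Seppi--Smith--Toulisse (\cite{SST}). For smooth complete submanifolds, one could also obtain uniqueness by applying their theorem to the lifts to $\Hq$ described in the proof of Proposition \ref{prop:boundary}. We do not use it.

Section \ref{sec:examples} shows the limits of Theorem \ref{A}. Uniqueness fails for $n=1$, and it fails if ``spacelike'' is weakened to ``non-degenerate''. The analogous statement for the $n$-dimensional horizontal lifts to $\Hq$ studied in \cite{Run} is already false for the triangle.

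\subsection{Parallel mean curvature}
The hypothesis of maximality can be relaxed as well. Write the cone over $\Omega$ as a product $\Cone=\Cone_1\times\dots\times\Cone_k$ of indecomposable cones of dimensions $m_1,\dots,m_k$, and let $F_{\Cone_j}$ be their Cheng--Yau potentials (Theorem \ref{thm:CY}). Given weights $t_j>0$ with $\sum t_j=1$, we set
\[
\Sigma_{\Omega,t}:=\{([v],[\dd F_v])\mid v\in\Cone\},\qquad F(v)=\sum_{j=1}^k t_jF_{\Cone_j}(v_j).
\]

\begin{mainthm}[Theorem \ref{thm:pmc}]\label{C}
Let $\sigma:M\to\Ht$ be a spacelike immersion of a connected $n$-manifold whose mean curvature $H=\tr\II$ is parallel. Then $\sigma$ is complete if and only if it is proper, if and only if it is an embedding onto some $\Sigma_{\Omega,t}$. Each $\Sigma_{\Omega,t}$ is Lagrangian, has boundary $\Lambda_\Omega$, and has parallel mean curvature with
\[
|H|^2=\sum_{j=1}^k\frac{m_j^2}{t_j}-(n+1)^2.
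\]
\end{mainthm}

\noindent If $n\ge2$ and $\Omega$ is strictly convex, then $k=1$. So, in the setting of \cite{Run}, $\Sigma_\Omega$ is unique even among submanifolds with parallel mean curvature.

The level sets of $F$ are Calabi compositions of affine spheres (\cite{LiW,CHM}). For Lagrangian submanifolds, our hypothesis is the vanishing of the centroaffine Tchebychev operator (\cite{LiuW}). We obtain the Lagrangian condition from a Bochner formula in the spirit of those for K\"ahler angles (\cite{Wol,SV}). Completeness follows by adapting the gradient estimate of Cheng--Yau and Jost--Xin (\cite{CY76,JX}).

\subsection{Volume of equivariant immersions}
The function $w$ also controls volume.

\begin{mainthm}[Section \ref{sec:volume}]\label{D}
Let $M$ be a closed connected $n$-manifold and let $\sigma:\widetilde M\to\Ht$ be a spacelike immersion, equivariant under $\rho:\pi_1(M)\to\mathrm{PGL}(n+1,\R)$. Then $\rho$ is the holonomy of a properly convex projective structure $M\cong\Omega/\Gamma$, and
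\[
\Vol(M,\sigma^*\g)\le\Vol(\Sigma_\Omega/\Gamma),
\]
with equality if and only if $\sigma(\widetilde M)=\Sigma_\Omega$.
\end{mainthm}

\noindent The right-hand side is the volume of the Blaschke metric. Fox recently asked whether this inequality holds for the Lagrangian submanifolds coming from invariant convex hypersurfaces, and proved that it does for $n\le2$ (\cite[Question 7.7 and Theorem 7.10]{Fox26}). For closed $M$, Theorem \ref{D} gives a positive answer in every dimension and for all spacelike competitors. The proof uses a calibration of the type found by Mealy and Kim--McCann--Warren (\cite{Mea,KMW}). For Lagrangian $\sigma$, the assertion on $\rho$ is a form of Koszul's convexity criterion (\cite{Kos}).

\subsection*{Structure of the paper}
Section \ref{sec:prelim} contains the background and the definitions. Theorems \ref{A} and \ref{B} are proved in Section \ref{sec:main}, which ends with the examples. Theorems \ref{C} and \ref{D} are proved in Section \ref{sec:applications}. The gradient estimate is in Appendix \ref{app}.

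\section{Preliminaries}\label{sec:prelim}
\noindent We set $m=n+1$ and $V=\R^m$, and we allow $n=1$ unless stated otherwise. Manifolds have no boundary. A \emph{sharp cone} is a non-empty open convex cone whose closure contains no line, and a \emph{properly convex domain} is the projectivization of a sharp cone. The dual cone $\Cone^*$ consists of the functionals that are positive on $\overline\Cone\setminus\{0\}$.

\subsection{The para-complex hyperbolic space}
On $E=V\oplus V^*$ we consider
\[
\langle(v,\varphi),(v',\varphi')\rangle=-\tfrac12\big(\varphi(v')+\varphi'(v)\big),\qquad\p(v,\varphi)=(v,-\varphi).
\]
The involution $\p$ is skew-adjoint, and $\Hq=\{\varphi(v)=1\}$ is the quadric of vectors of square $-1$. This differs from the model of \cite{Run} by the change $v\mapsto-v$. The isometric action $s\cdot(v,\varphi)=(sv,s^{-1}\varphi)$ of $\R^*$ defines a principal bundle $\pi:\Hq\to\Ht$, whose fibers are tangent to the unit spacelike field $\zeta(x)=\p x$.

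We identify tangent vectors of $\Ht$ with horizontal vectors at $x=(v,\varphi)\in\Hq$:
\[
e=(a,\alpha),\qquad\varphi(a)=\alpha(v)=0,\qquad\g(e,e)=-\alpha(a).
\]
The geodesic with velocity $e$ is the projection of the solution of $x''=\g(e,e)x$ with $x'(0)=e$. The endomorphism $\p$ descends to a parallel tensor, and an $n$-submanifold is \emph{Lagrangian} if $\g(\p\cdot,\cdot)$ vanishes on it. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, O'Neill's formula gives the curvature of $\Ht$:
\begin{equation}\label{eq:curv}
\begin{aligned}
R(X,Y)Z={}&-\g(Y,Z)X+\g(X,Z)Y\\
&+\g(\p Y,Z)\p X-\g(\p X,Z)\p Y-2\g(\p X,Y)\p Z.
\end{aligned}
\end{equation}

Let $e_i=(a_i,\alpha_i)$ be an orthonormal basis of a spacelike $n$-plane. The matrix $(-\alpha_i(a_j))$ has the form $\Id+A$ with $A$ skew-symmetric, and $A=0$ exactly when the plane is Lagrangian. The eigenvalues of $A$ are purely imaginary, hence
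\begin{equation}\label{eq:det}
\det(v,a_1,\dots,a_n)\,\det(\varphi,-\alpha_1,\dots,-\alpha_n)=\det(\Id+A)\ge1.
\end{equation}

Let $\sigma:M\to\Ht$ be a spacelike immersion of a connected $n$-manifold. Its \emph{lift} is the natural map $x:N\to\Hq\subset E$, where $N$ is a connected component of the pull-back of the bundle $\pi$. It is a spacelike immersion of an $m$-manifold, equivariant under $\R_{>0}$, and $N\to M$ is a Riemannian submersion. The normal bundles of $M$ in $\Ht$ and of $N$ in $E$ are negative definite, and on them $|\cdot|$ denotes the norm of the opposite metric.

\begin{lemma}\label{lem:lift}
Let $B$ be the second fundamental form of $N$ in the flat space $E$, and let $\mathcal H=\tr B$. Then $B(X,\zeta)=(\p X)^\perp$ and $\mathcal H=H+mx$. Moreover, $H$ is parallel if and only if
\begin{equation}\label{eq:pmclift}
\nabla^\perp_X\mathcal H=\langle X,\zeta\rangle(\p\mathcal H)^\perp\qquad\text{for all }X\in TN.
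\end{equation}
\end{lemma}
\begin{proof}
Let $D$ be the flat connection. We have $D_X\zeta=\p X$, which gives the first formula and $B(\zeta,\zeta)=x$. For horizontal $X,Y$ we have $B(X,Y)=\II(X,Y)+\langle X,Y\rangle x$, and taking the trace gives $\mathcal H$. For horizontal $X$, the vector $\nabla_X^\perp\mathcal H$ is the horizontal lift of $\nabla^\perp_XH$. Finally, $D_\zeta\mathcal H=\p\mathcal H$ by equivariance.
\end{proof}

\subsection{Convex cones and affine spheres}
A \emph{potential} on a sharp cone $\Cone\subset V$ is a smooth function $F$ with positive definite Hessian $G=D^2F$, such that $F(sv)=F(v)-\log s$ for $s>0$. We also write $v$ for the position vector field, so that
\begin{equation}\label{eq:euler}
\dd F(v)=-1,\qquad G(v,\cdot)=-\dd F,\qquad G(v,v)=1.
\end{equation}
Define $K$ by $G(K_XY,Z)=\frac12D^3F(X,Y,Z)$, and set $\theta=\tr_GK$. The Levi-Civita connection of $G$ is $\nabla=D+K$, and
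\begin{equation}\label{eq:theta}
K_v=-\Id,\qquad\nabla v=0,\qquad G(\theta,X)=\tr K_X=\tfrac12X(\log\det G).
\end{equation}
Since $D$ is flat, $\nabla K$ is totally symmetric and the curvature of $G$ is $R^G(X,Y)=-[K_X,K_Y]$.

Let $N_F\subset\Hq$ be the image of $x(v)=(v,-\dd F_v)$, and let $\Sigma_F=\pi(N_F)$. The next lemma expresses the correspondence recalled in the introduction in terms of potentials.

\begin{lemma}\label{lem:potential}
The submanifold $\Sigma_F$ is spacelike and Lagrangian. It is maximal if and only if $e^{-2mF}\det G$ is constant, and its mean curvature is parallel if and only if $\nabla\theta=0$. We always have $|H|=|\theta+mv|_G$. If $F\to+\infty$ at $\partial\Cone$, then $\Sigma_F$ is closed in $\Ht$.
\end{lemma}
\begin{proof}
Since $x_*X=(X,-GX)$, the induced metric on $N_F$ is $G$, we have $x_*v=\zeta$, and $\p$ maps the tangent bundle of $N_F$ onto its normal bundle. In particular $\p$ intertwines the connections of these two bundles. For constant fields $X,Y$,
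\[
D_X(x_*Y)=(0,-2GK_XY)=x_*K_XY-\p x_*K_XY.
\]
Hence $\mathcal H=-\p x_*\theta$ and $H=-\p x_*(\theta+mv)$. The statements on $H$ now follow from \eqref{eq:euler}, \eqref{eq:theta} and Lemma \ref{lem:lift}, because $\p\mathcal H$ is tangent.

For the last claim, let $v_k\in\Cone$ be unit vectors converging to a point of $\partial\Cone$, and let $\varphi_k=-\dd F_{v_k}$. For fixed $y\in\Cone$, convexity gives $\varphi_k(y)\ge F(v_k)-F(y)+1\to+\infty$. As $\varphi_k(v_k)=1$, every limit of $([v_k],[\varphi_k])$ lies in $\mathcal F_{1,n}$.
\end{proof}

We use the existence and duality theorem for hyperbolic affine spheres (\cite{CY77,CY86,Gig}) in the following form, for which we refer to \cite{Hil14,Fox15}. The function considered there is $mF_\Cone$, up to an additive constant.

\begin{theorem}\label{thm:CY}
Every sharp cone $\Cone\subset V$ has a unique potential $F_\Cone$ such that
\[
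\det D^2F_\Cone=e^{2mF_\Cone},\qquad F_\Cone\to+\infty\ \text{ at }\partial\Cone.
\]
The map $v\mapsto v^*:=-(\dd F_\Cone)_v$ is a diffeomorphism onto $\Cone^*$, and $F_{\Cone^*}(v^*)=-F_\Cone(v)$.
\end{theorem}

The level sets of $F_\Cone$ are the hyperbolic affine spheres asymptotic to $\Cone$. For $\Omega=\mathbb P(\Cone)$ we define $\Sigma_\Omega:=\Sigma_{F_\Cone}$. By Lemma \ref{lem:potential}, it is properly embedded, spacelike, Lagrangian and maximal. Its metric is the Blaschke metric, which is complete (\cite{CY86}, or Proposition \ref{prop:complete}).

By uniqueness, $F_{L\Cone}=F_\Cone\circ L^{-1}$ whenever $|\det L|=1$. Strict convexity gives $F_\Cone(v)\ge F_\Cone(y)-y^*(v-y)$, with equality only for $v=y$. Taking $\varphi=y^*$, we obtain for all $(v,\varphi)\in\Cone\times\Cone^*$ with $\varphi(v)=1$
\begin{equation}\label{eq:fenchel}
F_\Cone(v)+F_{\Cone^*}(\varphi)\ge0,\quad\text{with equality if and only if }\varphi=v^*.
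\end{equation}

\subsection{Weak solutions}\label{sec:weak}
A \emph{locally uniformly spacelike $n$-varifold} is a Radon measure $\mathbf v$ on the bundle of spacelike $n$-planes of $\Ht$ such that the projection $\operatorname{spt}\mathbf v\to\Ht$ is proper. The image of this projection is called the \emph{support} of the varifold. The varifold is \emph{stationary} if $\int\Div_\Pi X\,\dd\mathbf v(\Pi)=0$ for all compactly supported vector fields $X$.

A \emph{limit secant} of a set $Z$ at $z$ is a vector $\lim s_k(y_k-z_k)$, computed in a chart, where $s_k>0$ and $y_k,z_k\in Z$ converge to $z$. Differentials of smooth maps send limit secants to limit secants, so the choice of chart is irrelevant.

\begin{defi}
A \emph{weakly spacelike submanifold} is a closed subset $Z\subset\Ht$ which is a topological $n$-manifold, and whose limit secants $e$ all satisfy $\g(e,e)\ge0$.
\end{defi}

Let $\Pi$ be any spacelike $n$-plane at $z\in Z$, and use a chart centered at $z$ with values in $\Pi\oplus\Pi^\perp$. By the definition and invariance of domain, $Z$ is, near $z$, the graph of a Lipschitz map defined on a neighborhood of $0$ in $\Pi$. So $Z$ has tangent planes almost everywhere, $\g$ is non-negative on them, and the volume $\int\sqrt{\det\g|_{TZ}}$ is well defined.

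\begin{defi}
A weakly spacelike submanifold $Z$ \emph{locally maximizes volume} if each of its points has a relatively compact neighborhood $U\subset\Ht$ with the following property: $\Vol(\Phi(Z)\cap U)\le\Vol(Z\cap U)$ for every diffeomorphism $\Phi$ with compact support in $U$ such that $\Phi(Z)$ is weakly spacelike.
\end{defi}

\section{The main argument}\label{sec:main}

\subsection{Boundaries of spacelike submanifolds}
We first show that a convex domain is always present, with no assumption on the mean curvature. The proof starts with the standard argument that spacelike submanifolds of top dimension are entire graphs (see for instance \cite{SST}), and then uses the invariance of the lift under $\R_{>0}$.

\begin{prop}\label{prop:boundary}\leavevmode
\begin{itemize}
\item[(i)] A complete or proper spacelike immersion $\sigma:M\to\Ht$ of a connected $n$-manifold is a proper embedding.
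\item[(ii)] If $Z$ is a connected weakly spacelike submanifold of non-zero volume, there is a properly convex domain $\Omega$ with $Z\subset\overline\Omega\times\overline{\Omega^*}$ and $\partial_\infty Z=\Lambda_\Omega$.
\item[(iii)] If in addition $Z$ is smooth and spacelike, it is the graph of a diffeomorphism $\Omega\to\Omega^*$.
\end{itemize}
\end{prop}
\begin{proof}
Let $x:N\to\Hq$ be the lift of $\sigma$ or, in case (ii), the inclusion of a component of $\pi^{-1}(Z)$. In the second case the limit secants of $N$ are non-negative, since they project to limit secants of $Z$ and the fibers of $\pi$ are spacelike. Identify $V^*$ with $V$ by the Euclidean product and set $p_\pm(v,\varphi)=\frac12(v\mp\varphi)$, so that $\langle x,x\rangle=|p_+x|^2-|p_-x|^2$.

The map $p_+\circ x:N\to V$ is a local homeomorphism. If $\sigma$ is proper, and in case (ii), this map is proper, because $|p_-x|^2=|p_+x|^2+1$. If $M$ is complete, so is $N$. Indeed, a path of finite length in $N$ has a convergent projection to $M$, and over a small ball of $M$ the invariant metric of $N$ is bi-Lipschitz to a complete product metric. Moreover $p_+\circ x$ does not decrease lengths. In all cases $p_+\circ x$ is therefore a covering, hence a homeomorphism.

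Thus $x$ embeds $N$ as the graph $p_-=h(p_+)$ of a map $h:V\to V$. This map is locally $(1+\varepsilon)$-Lipschitz for every $\varepsilon>0$, hence $1$-Lipschitz. For $x=(v,\varphi)$ and $x'=(v',\varphi')$ in $N$ and $s>0$, the vector $s\cdot x-x'$ is then non-negative, which reads
$s^{-1}\varphi(v')+s\varphi'(v)\ge2$. Letting $s\to0$ we find
\begin{equation}\label{eq:positive}
\varphi(v')>0\qquad\text{for all }(v,\varphi),(v',\varphi')\in N.
\end{equation}
In particular the closed sets $N$ and $-N$ are disjoint. Hence $M=N/\R_{>0}$ is properly embedded in $\Ht$, which proves (i).

In (ii), $N$ has a spacelike tangent $m$-plane at some point. This plane is transverse to the isotropic subspaces $V$ and $V^*$, so the cones $\pr_1(N)$ and $\pr_2(N)$ span $V$ and $V^*$ respectively. Let $\Cone$ be the interior of the convex hull of $\pr_1(N)$. By \eqref{eq:positive}, $\Cone$ is a sharp cone and $N\subset\overline\Cone\times\overline{\Cone^*}$. With $\Omega=\mathbb P(\Cone)$ we obtain $Z\subset\overline\Omega\times\overline{\Omega^*}$ and $\partial_\infty Z\subset\Lambda_\Omega$.

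Conversely, let $v_0\in\overline\Cone$ and $\varphi_0\in\overline{\Cone^*}$ be non-zero with $\varphi_0(v_0)=0$. For $k\ge1$ there is $(v_k,\varphi_k)\in N$ with $v_k-\varphi_k=k(v_0-\varphi_0)$. Then
\[
|v_k-kv_0|^2=|\varphi_k-k\varphi_0|^2=(\varphi_k-k\varphi_0)(v_k-kv_0)=1-k\varphi_k(v_0)-k\varphi_0(v_k)\le1.
\]
So $([v_k],[\varphi_k])\to([v_0],[\varphi_0])$, and (ii) follows.

In (iii), $\pr_1:N\to V$ is a local diffeomorphism, so its image is an open subset of $\Cone$. It is injective, because $\|\dd h\|<1$ makes the difference of two distinct points of $N$ spacelike. Its image is closed in $\Cone$: if $(v_k,\varphi_k)\in N$ and $v_k\to v\in\Cone$, the conditions $\varphi_k\in\overline{\Cone^*}$ and $\varphi_k(v_k)=1$ keep $\varphi_k$ bounded. Hence $\pr_1$ is a diffeomorphism onto $\Cone$. In the same way $\pr_2$ is a diffeomorphism onto $\Cone^*$.
\end{proof}

\subsection{The maximum principle}
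A symmetric bilinear form $Q$ on $T_z\Ht$ is \emph{mean-positive} if there is a positive definite form $Q_0$ such that $\tr_\Pi Q\ge\tr_\Pi Q_0$ for every spacelike $n$-plane $\Pi$. Traces are taken with respect to $\g|_\Pi$. This is an open condition on $(z,Q)$.

A mean-positive form is positive on non-zero isotropic vectors. To see this, write such a vector as $e=e_++e_-\in\Pi_0\oplus\Pi_0^\perp$ with $\Pi_0$ a spacelike $n$-plane. Apply the definition to the plane spanned by $e_++se_-$ and $\Pi_0\cap e_+^\perp$, multiply by $1-s^2$, and let $s\nearrow1$. The result is $Q(e,e)\ge Q_0(e,e)$.

\begin{defi}
A closed set $Z\subset\Ht$ is \emph{weakly maximal} if, whenever $u$ is a smooth function near $z\in Z$ and $u|_Z$ has a local maximum at $z$, the following hold at $z$:
\begin{itemize}
\item[(W1)] $\g(\nabla u,\nabla u)\le0$;
\item[(W2)] $\Hess u$ is not mean-positive.
\end{itemize}
Here the gradient and the Hessian are those of $\Ht$.
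\end{defi}

\begin{lemma}\label{lem:weak}
The sets {\rm(i)}, {\rm(ii)} and {\rm(iii)} of Theorem \ref{B} are weakly maximal.
\end{lemma}
\begin{proof}
Let $u|_Z$ have a local maximum at $z$, with $u(z)=0$. In case (i), at a preimage of $z$ the vector $\nabla u$ is normal and $\tr_{TM}\Hess u=\Delta_Mu\le0$. Both conditions follow.

For the other cases we build a vector field. After subtracting the fourth power of the distance to $z$ in a chart, we may assume that the maximum is strict. Let $U$ be a small neighborhood of $z$. For small $\delta>0$, the set $Z\cap\overline U\cap\{u\ge-\delta\}$ is a compact subset of $U$; let $\chi\in C_c^\infty(U)$ be equal to $1$ near it. Choose a smooth convex function $\Psi$ that vanishes on $(-\infty,-\delta]$ and has $\Psi'>0$ elsewhere, and set
\[
X=\chi\nabla(\Psi\circ u),\qquad Z_\delta=Z\cap U\cap\{u>-\delta\}.
\]
The field $X$ and its derivative vanish on $Z\setminus Z_\delta$. In the interior of $\{\chi=1\}$ we have
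\begin{equation}\label{eq:field}
\g(\nabla_eX,e)\ge\Psi'(u)\Hess u(e,e)\qquad\text{for every vector }e.
\end{equation}

\emph{Case} (ii). If (W2) fails, then $\tr_\Pi\Hess u>0$ for all planes $\Pi$ in the compact fiber of $\operatorname{spt}\mathbf v$ over $z$. If (W1) fails, the same is true after replacing $u$ by $e^{bu}-1$ with $b$ large, since $\tr_\Pi(\dd u\otimes\dd u)\ge\g(\nabla u,\nabla u)$. By properness, the inequality persists on $\operatorname{spt}\mathbf v$ over a small $U$. By \eqref{eq:field}, $\Div_\Pi X$ is then non-negative on $\operatorname{spt}\mathbf v$, and positive over $Z_\delta$. This contradicts stationarity.

\emph{Case} (iii). Suppose that $\nabla u(z)$ is spacelike. Write $Z$ as a Lipschitz graph over a spacelike $n$-plane containing this vector. At the point of $Z$ above $s\nabla u(z)$ we have $u=s\,\g(\nabla u,\nabla u)+o(s)$, which is positive for small $s>0$. This contradiction proves (W1).

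Suppose next that $\Hess u$ is mean-positive at $z$, hence on $U$ if $U$ is small. Let $\Phi_t$ be the flow of $X$. It fixes the points of $Z\setminus Z_\delta$, and its differential there is the identity. For a small $t_0>0$, the trajectories starting in $Z_\delta$ stay in the interior of $\{\chi=1\}$ up to time $t_0$. They also stay in $\{u>-\delta\}$, because $X$ vanishes where $u=-\delta$.

Let $e\ne0$ be a limit secant of $Z$ at a point of $Z_\delta$, and let $q(t)=\g(\dd\Phi_te,\dd\Phi_te)$. Then $q(0)\ge0$. Since $\Hess u$ is positive on non-zero isotropic vectors, \eqref{eq:field} gives $q'(t)>0$ whenever $q(t)=0$. Hence $q>0$ on $(0,t_0]$. It follows that $\Phi_t(Z)$ is weakly spacelike, and that $\dd\Phi_t$ sends each tangent plane of $Z_\delta$ to a spacelike plane $\Pi_t$ for $0<t\le t_0$. The corresponding volume density is continuous on $[0,t_0]$. On $(0,t_0]$ its logarithmic derivative is $\Div_{\Pi_t}X$, which is positive by \eqref{eq:field}. Thus $\Phi_{t_0}$ strictly increases the volume of $Z\cap U$, a contradiction.
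\end{proof}

Condition (W1) alone gives a convex hull property.

\begin{lemma}\label{lem:confine}
Let $n\ge2$, and let $\Omega_1\subset\RP^n$ and $\Omega_2\subset(\RP^n)^*$ be properly convex domains. If $Z$ is weakly maximal and $\partial_\infty Z\subset\overline\Omega_1\times\overline\Omega_2$, then $Z\subset\overline\Omega_1\times\overline\Omega_2$.
\end{lemma}
\begin{proof}
By symmetry it is enough to treat the first factor. Suppose that $\pi(v_0,\varphi_0)\in Z$ and $[v_0]\notin\overline\Omega_1$, and let $\Cone_1$ be a sharp cone over $\Omega_1$. Evaluation at $v_0$ takes both signs on $\Cone_1^*$, so some element of $\Cone_1^*$ vanishes at $v_0$. As $n\ge2$, its kernel contains a $2$-plane $V'\ni v_0$, and $\mathbb P(V')$ does not meet $\overline\Omega_1$.

Choose a complement $V''\subset\ker\varphi_0$ of $V'$. Choose Euclidean norms on $V'$ and $V''$ with $|v_0|\,\big|\varphi_0|_{V'}\big|>1$, which is possible because $\dim V'=2$. For large $s$, the quadratic form $q(v'+v'')=|v'|^2-s|v''|^2$ is negative on $\overline\Omega_1$. Hence $Z\cap\{q(v)\ge0\}$ is compact. Let $q^*$ be the dual form and set
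\[
u([v],[\varphi])=\frac{q(v)\,q^*(\varphi)}{\varphi(v)^2}.
\]
Since $u([v_0],[\varphi_0])>1$, the maximum of $u$ on this compact set exceeds $1$. It is attained where $q(v)>0$, so it is a local maximum of $u|_Z$. At that point, normalize $\varphi(v)=1$ and put
\[
y=\frac{q^*(\varphi,\cdot)}{q^*(\varphi)}-v\in V,\qquad\psi=\frac{q(v,\cdot)}{q(v)}-\varphi\in V^*.
\]
The vector $(y,\psi)$ is horizontal, and $\dd\log u(a,\alpha)=2\psi(a)+2\alpha(y)$ for horizontal $(a,\alpha)$. Thus $\nabla\log u=-4(y,\psi)$, whose square is $-16\psi(y)=16(1-1/u)>0$. This contradicts (W1).
\end{proof}

\subsection{A Schwarz lemma}
The following comparison principle is the core of the paper. The two cones in it need not be dual to each other, and the proof uses this freedom.

\begin{prop}\label{prop:schwarz}
Let $\Cone_1\subset V$ and $\Cone_2\subset V^*$ be sharp cones, let $\Omega_i=\mathbb P(\Cone_i)$, and let $Z\subset\overline\Omega_1\times\overline\Omega_2$ be weakly maximal. Then $Z\subset\Omega_1\times\Omega_2$, and the function
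\[
w([v],[\varphi])=F_{\Cone_1}(v)+F_{\Cone_2}(\varphi)+\log|\varphi(v)|,\qquad v\in\Cone_1,\ \varphi\in\Cone_2,
\]
is non-positive on $Z$.
\end{prop}
\begin{proof}
We first show that $\Hess w$ is mean-positive wherever $w>0$. Replacing $\Cone_2$ by $-\Cone_2$ if necessary, we represent the given point by $(v,\varphi)\in\Cone_1\times\Cone_2$ with $\varphi(v)=1$. Let $G_1$ and $G_2$ be the Hessians of the two potentials at $v$ and $\varphi$. Differentiating twice along $x''=\g(e,e)x$ and using \eqref{eq:euler}, we get
\[
\Hess w=Q_0-2\g,\qquad\text{where }Q_0(e,e)=G_1(a,a)+G_2(\alpha,\alpha)\text{ for }e=(a,\alpha).
\]
The form $Q_0$ is positive definite. Let $e_i=(a_i,\alpha_i)$ be an orthonormal basis of a spacelike $n$-plane $\Pi$. Since $G_1(v,v)=G_2(\varphi,\varphi)=1$, Hadamard's inequality and Theorem \ref{thm:CY} give
\begin{align*}
\prod_iG_1(a_i,a_i)&\ge e^{2mF_{\Cone_1}(v)}\det(v,a_1,\dots,a_n)^2,\\
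\prod_iG_2(\alpha_i,\alpha_i)&\ge e^{2mF_{\Cone_2}(\varphi)}\det(\varphi,\alpha_1,\dots,\alpha_n)^2.
\end{align*}
By \eqref{eq:det}, the product of the $2n$ factors on the left is at least $e^{2mw}$. The inequality of arithmetic and geometric means then yields $\tr_\Pi Q_0\ge2n\,e^{mw/n}$. Therefore
\[
\tr_\Pi\Hess w=\tr_\Pi Q_0-2n\ge\big(1-e^{-mw/n}\big)\tr_\Pi Q_0,
\]
which proves the claim.

We now enlarge the cones. Fix $v_0\in\Cone_1$ and $\psi_0\in\Cone_1^*$. For $t>0$, let $L_t\in\mathrm{SL}(V)$ act by $e^t$ on $\ker\psi_0$ and by $e^{-nt}$ on $v_0$. It dilates a bounded section of $\Cone_1$ about an interior point, so $L_t\Cone_1\supset\overline{\Cone_1}\setminus\{0\}$. Define $L'_t\in\mathrm{SL}(V^*)$ for $\Cone_2$ in the same way. The function attached to the enlarged cones is
\[
w_t([v],[\varphi])=F_{\Cone_1}(L_t^{-1}v)+F_{\Cone_2}\big((L_t')^{-1}\varphi\big)+\log|\varphi(v)|,
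\]
and it is smooth near $Z$. For unit vectors $v\in\overline{\Cone_1}$ and $\varphi\in\overline{\Cone_2}$ the first two terms are bounded, while the third tends to $-\infty$ at $\mathcal F_{1,n}$. So, if $Z\ne\emptyset$, the function $w_t|_Z$ attains its maximum. By (W2) and the claim, $w_t\le0$ on $Z$.

Finally, fix a point of $Z$ and let $t\to0$. The potentials tend to $+\infty$ at the boundaries of the cones. Hence the point lies in $\Omega_1\times\Omega_2$, and $w\le0$ there.
\end{proof}

\subsection{Uniqueness}
Together with Lemma \ref{lem:weak} and Proposition \ref{prop:boundary}(ii), the next result proves Theorem \ref{B}.

\begin{theorem}\label{thm:unique}
Let $n\ge2$ and let $\Omega$ be a properly convex domain. The only non-empty weakly maximal set $Z$ with $\partial_\infty Z\subset\Lambda_\Omega$ is $\Sigma_\Omega$.
\end{theorem}
\begin{proof}
Lemma \ref{lem:confine} gives $Z\subset\overline\Omega\times\overline{\Omega^*}$. We apply Proposition \ref{prop:schwarz} to a sharp cone over $\Omega$ and its dual, and compare with \eqref{eq:fenchel}. This shows $Z\subset\Sigma_\Omega$.

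Suppose that there is $y\in\Sigma_\Omega\setminus Z$, and identify $\Sigma_\Omega$ with $\R^n$ by a diffeomorphism. The function $u=-|\cdot-y|^2$ attains its maximum on $Z$ at a point $z$, where $\dd u\ne0$. Extend $u$ to a neighborhood of $z$ in $\Ht$ so that its normal derivative vanishes at $z$. The gradient of the extension is spacelike, contradicting (W1).
\end{proof}

\begin{cor}\label{cor:classification}
Let $n\ge2$. Every complete or proper spacelike maximal immersion of a connected $n$-manifold in $\Ht$ is an embedding onto some $\Sigma_\Omega$. Moreover $\partial_\infty\Sigma_\Omega=\Lambda_\Omega$, and the map $\Omega\mapsto\Lambda_\Omega$ is injective.
\end{cor}
\begin{proof}
By Proposition \ref{prop:boundary}, the immersion is a proper embedding whose boundary is some $\Lambda_\Omega$, and Theorem \ref{thm:unique} applies. For $Z=\Sigma_\Omega$, the domain given by Proposition \ref{prop:boundary} is $\pr_1(\Sigma_\Omega)=\Omega$, so $\partial_\infty\Sigma_\Omega=\Lambda_\Omega$. If $\Lambda_{\Omega'}=\Lambda_\Omega$, then $\Sigma_{\Omega'}=\Sigma_\Omega$ by Theorem \ref{thm:unique}, and hence $\Omega'=\Omega$.
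\end{proof}

\noindent Since each $\Sigma_\Omega$ is complete and properly embedded, Theorem \ref{A} follows.

\subsection{Examples}\label{sec:examples}

\subsubsection{Local solutions}
The maximal submanifold system is analytic and elliptic. By the Cauchy--Kovalevskaya theorem, every spacelike $n$-plane is tangent to a germ of maximal submanifold. For $n\ge2$ the plane can be chosen non-Lagrangian, so the rigidity in Theorem \ref{A} is a global phenomenon.

\subsubsection{Other signatures and the case $n=1$}
Let $q$ be a quadratic form of signature $(n,1)$ and let $\Omega=\{q<0\}$. The set $\{([v],[q(v,\cdot)])\mid q(v)\ne0\}$ is the fixed locus of an isometric involution of $\Ht$, hence totally geodesic. It has two components, both with boundary $\Lambda_\Omega$. One is $\Sigma_\Omega$, and the other has signature $(1,n-1)$. So uniqueness fails among non-degenerate submanifolds. For $n=1$ the second component is spacelike, and uniqueness fails among spacelike submanifolds too.

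\subsubsection{Surfaces in $\mathbb H^{3,2}$}
Let $b\in\R^3$ be a unit vector with positive entries, and set $c_i=(1-b_i^2)/2$. Define $\xi_i\in b^\perp$ by requiring $\sqrt{c_i}\,\xi_i$ to be the orthogonal projection of the basis vector $\epsilon_i$. Then $\sum c_i=1$, $|\xi_i|^2=2$ and $\sum c_i\,\xi_i\otimes\xi_i=\Id$. It follows that
\[
x_b(z)=\Big(\sum_i\sqrt{c_i}\,e^{\xi_i\cdot z}\epsilon_i,\ \sum_i\sqrt{c_i}\,e^{-\xi_i\cdot z}\epsilon_i^*\Big)
\]
is a proper isometric embedding of the Euclidean plane $b^\perp$ in $\mathbb H^{3,2}$. It is maximal because $\Delta x_b=2x_b$.

Up to scale, the only linear relation among the $\xi_i$ is $\sum b_i\sqrt{c_i}\,\xi_i=0$. The surface is horizontal if and only if $\sum c_i\xi_i=0$, that is, $b_1=b_2=b_3$. In that case it is a horizontal lift of $\Sigma_\Omega$, with $\Omega$ a triangle. For every $b$, the vectors $\xi_1,-\xi_3,\xi_2,-\xi_1,\xi_3,-\xi_2$ lie on a circle in this cyclic order. Comparing the six exponentials as $z\to\infty$, we see that the boundary of $x_b$ in $\mathbb P(E)$ is the hexagon with consecutive vertices $\epsilon_1,\epsilon_3^*,\epsilon_2,\epsilon_1^*,\epsilon_3,\epsilon_2^*$. Thus the horizontal lift belongs to a two-parameter family of complete maximal surfaces with the same boundary, and no other member is horizontal.

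\section{Applications}\label{sec:applications}

\subsection{Submanifolds with parallel mean curvature}
We first prove that these submanifolds are Lagrangian, and then we split their potentials.

\begin{prop}\label{prop:lagrangian}
A complete spacelike immersion $\sigma:M\to\Ht$ of a connected $n$-manifold with parallel mean curvature is Lagrangian.
\end{prop}
\begin{proof}
For tangent $Y$, write $\p Y=TY+JY$ with $TY$ tangent and $JY$ normal. Then $T$ is skew-adjoint and $|JY|^2=|Y|^2+|TY|^2$, so $J$ is an isomorphism onto the normal bundle. We must show that the operator norm $\lambda=\|T\|$ vanishes. For normal $\xi$, let $T'\xi$ be the normal part of $\p\xi$. From $\p^2=\Id$ we get $T'=-JTJ^{-1}$. As $T'$ is also skew-adjoint, $\|T'\|=\lambda$.

Let $(e_i)$ be an orthonormal basis of $T_pM$. By \eqref{eq:curv} and $\nabla^\perp H=0$, the Codazzi equation gives
\begin{equation}\label{eq:codazzi}
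\sum_i(\nabla_{e_i}\II)(e_i,Y)=\sum_i\big(R(e_i,Y)e_i\big)^\perp=3JTY.
\end{equation}
For a unit vector $Y$, the Gauss equation gives
\[
\Ric(Y,Y)=1-n+3|TY|^2+\g(\II(Y,Y),H)+\sum_i|\II(Y,e_i)|^2\ge1-n-\tfrac14|H|^2.
\]
Since $|H|$ is constant, the Ricci curvature is bounded below.

Suppose $\lambda(p)>0$. Choose the basis so that $Te_1=\lambda e_2$ and $Te_2=-\lambda e_1$, and write $\II_{ij}=\II(e_i,e_j)$. Extend $e_1,e_2$ to fields $Y_1,Y_2$ by parallel transport along the geodesics of $M$ issuing from $p$. The smooth function $f=\g(\p Y_1,Y_2)$ satisfies $f\le\lambda$, with equality at $p$.

Let primes denote ambient covariant derivatives at $p$ along the geodesic of $M$ with velocity $e_i$. Then $Y_j'=\II_{ij}$ and $\g(Y_j'',e_j)=|\II_{ij}|^2$, and the normal part of $Y_j''$ is $(\nabla_{e_i}\II)(e_i,e_j)$. We sum
\[
f''=-\g(Y_1'',\p e_2)+2\g(\p Y_1',Y_2')+\g(\p e_1,Y_2'')
\]
over $i$ and use \eqref{eq:codazzi}. At $p$ we obtain
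\begin{align*}
\Delta f&=\sum_i\Big(\lambda|\II_{i1}|^2+\lambda|\II_{i2}|^2+2\g(T'\II_{i1},\II_{i2})\Big)+3\lambda\big(|Je_1|^2+|Je_2|^2\big)\\
&\ge6\lambda(1+\lambda^2).
\end{align*}

Now suppose $\lambda(o)>0$ for some $o\in M$. Let $r$ be the distance from $o$, let $\ell\ge1$, and set $\chi=\ell^2-r^2$. By completeness, $\lambda\chi$ attains a positive maximum at a point $p$ with $r(p)<\ell$. With $f$ as above, $f\chi$ has a local maximum at $p$. By Calabi's trick (\cite{Cal}) we may treat $r^2$ as smooth near $p$, and Laplacian comparison gives $\Delta r^2\le c\ell$ with $c$ independent of $\ell$. The conditions $\nabla(f\chi)=0$ and $\Delta(f\chi)\le0$ at $p$ then give
\[
6\lambda(o)^2\ell^4\le6\lambda^2\chi^2\le\chi^2\frac{\Delta f}{f}\le2|\nabla\chi|^2-\chi\Delta\chi\le8\ell^2+c\ell^3.
\]
This is impossible for large $\ell$.
\end{proof}

\begin{lemma}\label{lem:constant}
If a potential $F$ satisfies $\nabla\theta=0$, then $S:=K_\theta$ is a constant endomorphism of $V$, and $\theta=-Sv$.
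\end{lemma}
\begin{proof}
Since $\theta$ is parallel, $R^G(X,\theta)=0$. Thus $S$ commutes with every $K_X$, and therefore with every $R^G(X,Y)$. The tensor $\nabla S$ is totally symmetric because $\nabla K$ is. By the Ricci identity, $\nabla^2S$ is then totally symmetric as well. As $\tr S=G(\theta,\theta)$ is constant, we get $\Delta S=\Hess(\tr S)=0$.

Next, $S^2X=SK_X\theta=K_XS\theta=K_{S\theta}X$. By \eqref{eq:theta} this gives $|S|^2=G(S\theta,\theta)$. The Laplacian of the left-hand side is $2|\nabla S|^2$, and that of the right-hand side is zero. Hence $\nabla S=0$, and $D_XS=\nabla_XS-[K_X,S]=0$. Finally, $Sv=K_v\theta=-\theta$.
\end{proof}

The decomposition of a sharp cone $\Cone$ into indecomposable factors is unique. Indeed, $\overline\Cone$ is generated by its extreme rays, and each of these lies in a single factor of any decomposition, so two decompositions have a common refinement. By the uniqueness in Theorem \ref{thm:CY}, for any decomposition with factors $\Cone_j$ of dimensions $m_j$,
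\begin{equation}\label{eq:product}
F_\Cone=\sum_j\frac{m_j}{m}F_{\Cone_j}+\text{constant}.
\end{equation}

\begin{theorem}\label{thm:pmc}
Each $\Sigma_{\Omega,t}$ is complete, properly embedded, spacelike and Lagrangian, with boundary $\Lambda_\Omega$. Its mean curvature is parallel and $|H|^2=\sum m_j^2/t_j-m^2$. Conversely, every complete or proper spacelike immersion of a connected $n$-manifold with parallel mean curvature is an embedding onto some $\Sigma_{\Omega,t}$.
\end{theorem}
\begin{proof}
The function $F=\sum t_jF_{\Cone_j}$ is a potential that tends to $+\infty$ at $\partial\Cone$. Its Hessian is a product metric, for which the fields $v_j$ are parallel and $G(v_j,v_j)=t_j$. By \eqref{eq:theta}, $\theta=-\sum(m_j/t_j)v_j$. The direct statement now follows from Lemma \ref{lem:potential} and Propositions \ref{prop:boundary} and \ref{prop:complete}.

Conversely, by Propositions \ref{prop:boundary}, \ref{prop:complete} and \ref{prop:lagrangian}, the immersion is a complete and proper Lagrangian embedding. Its lift $N\subset\Cone\times\Cone^*$ is closed in $E$ and is the graph of a $1$-form $\varphi$ on a sharp cone $\Cone$. The form $\langle\p\cdot,\cdot\rangle$ vanishes on $N$, because $M$ is Lagrangian and $\p\zeta=x$ is normal. This means $\dd\varphi=0$. Hence $N=N_F$ for a potential $F$, and $\nabla\theta=0$ by Lemma \ref{lem:potential}.

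Let $V=\bigoplus V_j$ be the eigenspace decomposition of the endomorphism $S$ of Lemma \ref{lem:constant}, with eigenvalues $s_j$ and $m_j=\dim V_j$. Since $S$ is self-adjoint, the $V_j$ are $G$-orthogonal at every point. As $\Cone$ is convex, it follows that $F=\sum F_j(v_j)$, where $F_j$ is defined on the projection $\Cone_j$ of $\Cone$ to $V_j$. The graph of $-\sum\dd F_j$ over $\prod\Cone_j$ is connected and contains $N$ as an open and closed subset. Thus $\Cone=\prod\Cone_j$, and the graph of each $\dd F_j$ is closed in $V_j\oplus V_j^*$.

The identity $\sum\dd F_j(v_j)=-1$ forces each $t_j:=-\dd F_j(v_j)=G(v_j,v_j)$ to be a positive constant, and $\sum t_j=1$. So $F_j/t_j$ is a potential on $\Cone_j$. From $\theta=-\sum s_jv_j$, \eqref{eq:euler} and \eqref{eq:theta} we get
\[
\tfrac12\,\dd\log\det D^2F_j=s_j\,\dd F_j.
\]
Evaluating on $v_j$ gives $s_j=m_j/t_j$. If $m_j\ge2$, Lemma \ref{lem:potential} shows that $\Sigma_{F_j/t_j}$ is maximal in the para-complex hyperbolic space of $V_j$. It is closed and contained in $\mathbb P(\Cone_j)\times\mathbb P(\Cone_j^*)$. Proposition \ref{prop:schwarz} and \eqref{eq:fenchel} then give $\dd F_j=t_j\,\dd F_{\Cone_j}$. If $m_j=1$, the same equality holds by homogeneity. Finally, \eqref{eq:product} allows us to pass to indecomposable factors.
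\end{proof}

\subsection{Volume maximization}\label{sec:volume}
Let $\Omega=\mathbb P(\Cone)$. The $n$-forms
\[
\mu_1=e^{mF_\Cone(v)}\det(v,\cdot,\dots,\cdot),\qquad\mu_2=(-1)^ne^{mF_{\Cone^*}(\varphi)}\det(\varphi,\cdot,\dots,\cdot)
\]
descend to volume forms on $\Omega$ and $\Omega^*$. Their absolute values are invariant under the projective automorphisms of $\Omega$. We pull both forms back to $\Omega\times\Omega^*$, and we let $w\ge0$ be the left-hand side of \eqref{eq:fenchel}. On an orthonormal basis of a spacelike $n$-plane, \eqref{eq:det} gives
\begin{equation}\label{eq:calibration}
\mu_1\,\mu_2=e^{mw}\det(\Id+A)\ge e^{mw}\ge1.
\end{equation}
If the plane is tangent to $\Sigma_\Omega$, then $w=0$, $A=0$, and the basis $(v,a_1,\dots,a_n)$ is orthonormal for $D^2F_\Cone$. In that case $\mu_1=\mu_2=\pm1$.

\begin{proof}[Proof of Theorem \ref{D}]
The immersion $\sigma$ is complete because $M$ is closed. By Proposition \ref{prop:boundary}, its two components are $\rho$-equivariant diffeomorphisms from $\widetilde M$ onto a properly convex domain $\Omega$ and onto $\Omega^*$. Hence $\rho$ is faithful and $M\cong\Omega/\Gamma\cong\Omega^*/\Gamma$, where $\Gamma=\rho(\pi_1(M))$. By \eqref{eq:calibration} and a change of variables,
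\[
\Vol(M,\sigma^*\g)\le\int_Me^{mw/2}\,\dd\!\Vol\le\frac12\int_{\Omega/\Gamma}|\mu_1|+\frac12\int_{\Omega^*/\Gamma}|\mu_2|=\Vol(\Sigma_\Omega/\Gamma).
\]
Equality forces $w\circ\sigma=0$. By \eqref{eq:fenchel}, this means that $\sigma(\widetilde M)=\Sigma_\Omega$.
\end{proof}

The same forms show that $\Sigma_\Omega$ does belong to the class (iii) of Theorem \ref{B}.

\begin{prop}
Let $U$ be a relatively compact open subset of $\Omega\times\Omega^*$, and let $\Phi$ be a diffeomorphism with compact support in $U$. If $\Phi(\Sigma_\Omega)$ is weakly spacelike, then $\Vol(\Phi(\Sigma_\Omega)\cap U)\le\Vol(\Sigma_\Omega\cap U)$.
\end{prop}
\begin{proof}
The form $\beta=\frac12(\mu_1+\mu_2)$ is closed, hence exact on $\Omega\times\Omega^*$. By \eqref{eq:calibration}, $|\beta|\ge1$ on orthonormal bases of spacelike $n$-planes. Choose a field $\Pi_0$ of such planes on $\Omega\times\Omega^*$ and orient it by $\beta$.

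An $n$-plane on which $\g\ge0$ is the graph of a linear map $l:\Pi_0\to\Pi_0^\perp$ of norm at most $1$, and we orient it by projection to $\Pi_0$. The graphs of $sl$ are spacelike for $0\le s<1$. By continuity in $s$, the form $\beta$ is at least the volume element on the graph of $l$, and the two agree on $\Sigma_\Omega$. The map $\Phi:\Sigma_\Omega\to\Phi(\Sigma_\Omega)$ preserves these orientations outside a compact set, hence everywhere. Stokes' theorem concludes the proof.
\end{proof}

\appendix
\section{Completeness of proper submanifolds}\label{app}
\noindent Jost and Xin proved that a spacelike submanifold of top dimension in a pseudo-Euclidean space is complete if it is closed as a subset and has parallel mean curvature (\cite[Theorem 3.3]{JX}, extending \cite{CY76}). This covers our lifts when $H=0$. For $H\ne0$ we do not know in advance that the right-hand side of \eqref{eq:pmclift} vanishes, so we repeat their argument with this extra term.

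\begin{prop}\label{prop:complete}
A proper spacelike immersion $\sigma:M\to\Ht$ of a connected $n$-manifold with parallel mean curvature is complete.
\end{prop}
\begin{proof}
It suffices to show that the lift $N$ is complete. All differential operators below are those of $N$. Fix $x_0=(v_0,\varphi_0)\in N$ and set
\[
u=-\langle x,x_0\rangle=\tfrac12\big(\varphi(v_0)+\varphi_0(v)\big)=1+\tfrac12\langle x-x_0,x-x_0\rangle\ge1.
\]
By the proof of Proposition \ref{prop:boundary}, $N$ is the graph of a map $h:V\to V$ with $\|\dd h\|<1$. With $y_0=p_+x_0$, there is thus $\varepsilon>0$ such that $|h(y)-h(y_0)|\le|y-y_0|-\varepsilon$ whenever $|y-y_0|\ge1$. It follows that $u$ is proper. By \eqref{eq:positive} we also have $|\dd u(\zeta)|\le u$.

Write $x_0=-\nabla u+\nu$ with $\nu$ normal, and set $W=|\nu|=(1+|\nabla u|^2)^{1/2}$. Let $\kappa=|\mathcal H|$, which is constant. Since $x$ is a unit normal vector,
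\[
u\le W,\qquad\Hess u=-\langle B,\nu\rangle,\qquad|\Delta u|\le\kappa W.
\]
The Gauss equation and differentiation of $\Delta u=-\langle\mathcal H,x_0\rangle$ give
\begin{align*}
\Ric(X,X)&=\langle B(X,X),\mathcal H\rangle+|B(X,\cdot)|^2,\\
X(\Delta u)&=-\langle\nabla_X^\perp\mathcal H,\nu\rangle-\langle B(X,\nabla u),\mathcal H\rangle.
\end{align*}
By \eqref{eq:pmclift}, Bochner's formula therefore reads
\begin{equation}\label{eq:bochner}
\tfrac12\Delta W^2=|\Hess u|^2+|B(\nabla u,\cdot)|^2+\dd u(\zeta)\,\langle\mathcal H,\p\nu\rangle.
\end{equation}

The vector $\p\nu$ is spacelike, so its normal part is shorter than its tangent part. The tangent part is given by $\langle\p\nu,X\rangle=-\langle\nu,B(X,\zeta)\rangle=\Hess u(X,\zeta)$. Hence the last term of \eqref{eq:bochner} is at least $-\kappa W|\Hess u|$. Let $\eta$ be an eigenvalue of $\Hess u$ of largest modulus. From $W\dd W=\Hess u(\nabla u,\cdot)$ we get $|\nabla W|\le|B(\nabla u,\cdot)|$ and $|\nabla W|\le|\eta|$. Thus
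\begin{gather*}
W\Delta W\ge|\Hess u|^2-\kappa W|\Hess u|,\\
|\Hess u|^2\ge\eta^2+\frac{(\Delta u-\eta)^2}{n}\ge\Big(1+\frac1{2n}\Big)|\nabla W|^2-\frac{\kappa^2W^2}{n}.
\end{gather*}
By Young's inequality there are $\delta,c>0$, depending only on $n$ and $\kappa$, such that
\[
\Delta\log W\ge\delta|\nabla\log W|^2-c.
\]

Fix $y\in N$, and set $\ell=2u(y)$ and $b=2/\delta$. The function $W(\ell-u)^b$ attains its maximum on the compact set $\{u\le\ell\}$ at a point where $u<\ell$. There $\nabla\log W=b\nabla u/(\ell-u)$, and
\[
0\ge(\delta b^2-b)\frac{W^2-1}{(\ell-u)^2}-\frac{b\kappa W}{\ell-u}-c.
\]
Since $\delta b^2-b=b$, this gives $W\le c'\ell$ at the maximum point, with $c'=c'(n,\kappa)$. Comparing with the value at $y$, we find $W(y)\le2^{b+1}c'u(y)$. So the proper function $\log u$ has bounded gradient, and $N$ is complete.
\end{proof}

\end{document}
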